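\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[paper=a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage{hyperref}

\newtheorem{T}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{example}[prop]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\EL}{EL}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\scl}{scl}

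\title{AUT-INVARIANT QUASIMORPHISMS ON GROUPS WITH\\ HYPERBOLIC OR FREE PRODUCT QUOTIENTS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a finitely generated group which virtually maps onto a non-elementary hyperbolic group, or a finitely presented group which virtually maps onto a non-trivial free product other than the infinite dihedral group. We prove that $G$ has infinitely many linearly independent homogeneous quasimorphisms that are invariant under all of its automorphisms. Nothing is assumed about the kernel. In particular, the result holds for every finitely generated large group. As applications we show that $G$ has property $R_\infty$ and that every group containing $G$ as a normal subgroup is SQ-universal. We also show that finite presentability cannot be omitted in the case of free products.
\end{abstract}

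\section{Introduction}

Quasimorphisms pull back along surjections, so a group has many of them as soon as one of its quotients is negatively curved \cite{BF, Calegari}. Quasimorphisms that are invariant under all automorphisms are much harder to find. Brandenbursky and Marcinkowski constructed them on the free group $F_2$ \cite{BM}, and Karlhofer on free products of two freely indecomposable groups \cite{Karlhofer}. Building on work of Genevois and Horbez \cite{Genevois, GH}, Fournier-Facio and Wade constructed them on non-elementary hyperbolic groups, finitely generated groups with infinitely many ends, and many relatively hyperbolic groups and graph products \cite{FFW}. Each of these results rests on a description of the automorphisms of the group. They pass from a quotient $G/N$ to $G$ when $N$ is characteristic \cite[Corollary 6.3]{Karlhofer}, but in general the $\Aut(G)$-orbit of $N$ is not even finite.

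In this paper we show that no assumption on $N$ is needed. We call a homomorphism to a hyperbolic group \textit{non-elementary} if its image is not virtually cyclic. For a homomorphism to a free product $A \ast B$ we require in addition that the image is not conjugate into a factor. Our main result is proved in Section 6.

\begin{T}\label{T1}
Let $G$ be a group satisfying one of the following conditions.
\begin{itemize}
\item[(a)] $G$ is finitely generated and a finite index subgroup of $G$ admits a non-elementary homomorphism to a hyperbolic group.
\item[(b)] $G$ is finitely presented and a finite index subgroup of $G$ admits a non-elementary homomorphism to a free product of two arbitrary groups.
\end{itemize}
Then $G$ admits infinitely many linearly independent homogeneous Aut-invariant quasimorphisms, all of which are pulled back from homogeneous quasimorphisms on $\Aut(G)$.
\end{T}

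Condition (a) holds for every finitely generated group that is \textit{large}, meaning that a finite index subgroup maps onto $F_2$. So Theorem \ref{T1} covers all groups of deficiency at least two. Apart from the virtually solvable ones, it also covers all closed 3-manifold groups and all finitely generated subgroups of Coxeter groups and of right-angled Artin groups. Such groups need not be acylindrically hyperbolic, and their automorphism groups are often unknown. We deduce Theorem \ref{T1} from the following statement about these automorphism groups.

\begin{T}\label{T2}
Let $G$ satisfy (a) or (b). Then there exist a finite index subgroup $\hat G_0 \leq \Aut(G)$ and a homomorphism $\pi$ from $\hat G_0$ onto an acylindrically hyperbolic group such that $\pi(\hat G_0 \cap \Inn(G))$ is infinite.
\end{T}

\begin{cor}\label{MainCor}
Let $G$ satisfy (a) or (b).
\begin{enumerate}
\item The word norm given by the $\Aut(G)$-orbit of any finite symmetric generating set is stably unbounded.
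\item $G$ has property $R_\infty$, that is, every automorphism has infinitely many twisted conjugacy classes.
\item Every group $\hat G$ containing $G$ as a normal subgroup virtually maps onto an acylindrically hyperbolic group. Moreover, $\hat G$ is SQ-universal and $H^2_b(\hat G;\R)$ is infinite-dimensional.
\end{enumerate}
\end{cor}

The idea is to replace the given quotient by a maximal limit quotient lying above it. There are only finitely many of these \cite{RW, JS}, so a finite index subgroup of $\Aut(G)$ acts on each of them. We prove in Proposition \ref{Aut limit} that the relevant automorphism group of a limit quotient is virtually acylindrically hyperbolic. The theorems of Genevois and Horbez supply two of the cases. It then remains to average quasimorphisms over finitely many cosets. To rule out cancellation in this average we use a coarse version of Karlhofer's codes.

In Section 7 we show that the Aut-invariant stable commutator length $\scl_{\Aut}$ is non-trivial for the groups above. We also show that the finiteness assumptions in (a) and (b) have to be different.

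\begin{T}\label{T3}
There exists a finitely generated perfect group which maps onto a free product of two infinite groups and on which every homogeneous Aut-invariant quasimorphism vanishes.
\end{T}

In particular, the hyperbolic target in (a) cannot be replaced by an arbitrary relatively hyperbolic or acylindrically hyperbolic one. We do not address the separate question of whether the conclusion of Theorem \ref{T1} holds whenever $G$ itself is finitely generated and acylindrically hyperbolic.

\section{Preliminaries}

\begin{defi}
A map $\psi \colon G \to \R$ is a \textit{quasimorphism} if its \textit{defect}
\[ D(\psi)=\sup_{g,h \in G} |\psi(g)+\psi(h)-\psi(gh)| \]
is finite. It is \textit{homogeneous} if $\psi(g^n)=n\psi(g)$ for all $g \in G$ and $n \in \Z$. It is \textit{Aut-invariant} if $\psi \circ \alpha=\psi$ for all $\alpha \in \Aut(G)$. We write $Q(G)$ for the space of homogeneous quasimorphisms.
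\end{defi}

Every quasimorphism lies at bounded distance from a unique homogeneous one, its homogenisation. Homogeneous quasimorphisms are conjugation invariant and additive on commuting elements \cite[Section 2.2]{Calegari}. Let $\ad_g$ denote conjugation by $g$. Since $\ad_{\alpha(g)}=\alpha \ad_g \alpha^{-1}$, the pullback of any element of $Q(\Aut(G))$ along $\ad \colon G \to \Aut(G)$ is Aut-invariant \cite{FFW}.

\begin{defi}
Let a group $A$ act on a hyperbolic graph $X$ with base vertex $o$. An element $h$ is \textit{loxodromic} if $k \mapsto h^ko$ is a quasigeodesic. We denote its endpoints by $h^-,h^+ \in \partial X$. A loxodromic element $h$ is \textit{WPD} if for every $\varepsilon \geq 0$ there is $k \geq 1$ such that only finitely many elements of $A$ move both $o$ and $h^ko$ by at most $\varepsilon$. Two loxodromic elements are \textit{independent} if they have no common endpoint. The action is \textit{non-elementary} if there are two independent loxodromic elements. A group is \textit{acylindrically hyperbolic} if it is not virtually cyclic and has an action on a hyperbolic graph with a WPD element.
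\end{defi}

We will use the following facts freely. A WPD element $h$ lies in a unique maximal virtually cyclic subgroup $E(h)$. This is the stabiliser of $\{h^\pm\}$, and $a\{h^\pm\}$ is disjoint from $\{h^\pm\}$ for $a \notin E(h)$ \cite[Section 6.1]{DGO}. An acylindrically hyperbolic group has a hyperbolic Cayley graph on which its action is non-elementary and acylindrical, and for such an action all loxodromic elements are WPD \cite[Theorem 1.2]{Osin}. Every infinite normal subgroup then acts non-elementarily \cite[Lemma 7.1]{Osin}. Hence acylindrical hyperbolicity passes to finite index subgroups and to subgroups containing an infinite normal subgroup. It also passes to quotients by finite normal subgroups \cite[Correction, Lemma 1]{MO}.

\begin{lemma}\label{overlap}
Let $A$ act acylindrically on $X$, let $x,y \in A$ be loxodromic and let $R \geq 0$. Then there is $T$ with the following property. If $a,b \in A$ and two points of $a\langle x\rangle o$ at distance at least $T$ both lie within $R$ of $b \langle y\rangle o$, then $a\{x^\pm\}=b\{y^\pm\}$.
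\end{lemma}

\begin{proof}
The two quasigeodesics fellow travel between these points, and $y'=byb^{-1}$ shifts the second one by one step. So $a\langle x\rangle o$ and $y'a\langle x\rangle o$ fellow travel for a length that tends to infinity with $T$. Translates of $\langle x \rangle o$ by elements outside $E(x)$ fellow travel with it only for a bounded length \cite[proof of Theorem 6.8]{DGO}. Thus $y' \in aE(x)a^{-1}$ if $T$ is large.
\end{proof}

Consider a word $g=x_1^{n_1}s_1 \cdots x_m^{n_m}s_m$ in letters $x_i,s_i \in A$, where all $n_i$ are positive. We write $\ell(g)$ for the bi-infinite sequence of points $g^kpo$, where $k \in \Z$ and $p$ runs through the proper prefixes of the word, in their natural order.

\begin{lemma}\label{broken line}
Let $x_1,\dots,x_m$ be loxodromic and assume that $s_ix_{i+1}^+ \neq x_i^-$ for all $i \in \Z/m$. Then there is $D \in \N$ such that $\ell(g)$ is a $(D,D)$-quasigeodesic whenever all $n_i \geq D$. In particular, $g$ is then loxodromic.
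\end{lemma}

\begin{proof}
Each of the $m$ sequences $\dots,x_i^{-1}o,\,o,\,s_io,\,s_ix_{i+1}o,\dots$ consists of two quasigeodesic rays with distinct endpoints and is therefore a quasigeodesic. Any $\min_i n_i$ consecutive terms of $\ell(g)$ form a translate of a piece of one of them. The claim follows from the local-to-global principle \cite[Chapter 3]{CDP}.
\end{proof}

For loxodromic elements of an acylindrical action we write $g \sim g'$ if some $a \in A$ maps the ordered pair $(g^-,g^+)$ to $(g'^-,g'^+)$. Equivalently, $g$ and $g'$ have conjugate positive powers.

\begin{lemma}\label{extension}
Let $A$ act acylindrically on $X$ and let $g,g_1,\dots,g_m$ be loxodromic with $g \not\sim g^{-1}$. Then there is $\psi \in Q(A)$ such that $\psi(g)=1$ and $\psi(g_i)=0$ whenever $g_i \not\sim g^{\pm1}$. Moreover, $\psi(g_i)>0$ whenever $g_i \sim g$.
\end{lemma}

\begin{proof}
Choose representatives $g,h_1,\dots,h_r$ of the given elements up to $\sim$ and inversion. The family $E(g),E(h_1),\dots,E(h_r)$ is hyperbolically embedded in $A$ \cite[Theorem 6.8]{DGO}. So any real-valued homomorphisms on these subgroups extend simultaneously to a quasimorphism on $A$ \cite[Theorem 4.2]{HO}. Since $g \not\sim g^{-1}$, some homomorphism $E(g) \to \R$ sends $g$ to $1$. Extend it together with the zero maps on the $E(h_i)$ and homogenise. The claims follow from homogeneity and conjugation invariance.
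\end{proof}

\section{Codes and finite index subgroups}

In this section we reduce Theorem \ref{T1} to Theorem \ref{T2}. In \cite{Karlhofer} an element of a free product is distinguished from all automorphic images of its inverse by a tuple of repetition numbers, called its code. We need a similar invariant that is only defined up to bounded ratios.

\begin{defi}
Let $x,y$ be independent loxodromic elements and let $(n_i)_{i \in \Z/4}$ be positive integers. The \textit{word in $x,y$ with code} $(n_i)$ is $x^{n_1}y^{n_2}x^{n_3}y^{n_4}$.
\end{defi}

\begin{lemma}\label{code}
Let $A$ act acylindrically on $X$ and let $x,y$ and $x',y'$ be two pairs of independent loxodromic elements. Then the following holds for all sufficiently large $K$. Let $g$ be the word in $x,y$ with code $(n_i)$ and let $g'$ be the word in $x',y'$ with code $(n'_i)$, where all entries are at least $K$. Then $g$ and $g'$ are loxodromic. If $g \sim g'^{\epsilon}$ with $\epsilon=\pm 1$, then there is $c \in \Z/4$ such that
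\[ K^{-1} \leq n_i/n'_{c+\epsilon i} \leq K \quad \text{for all } i \in \Z/4. \]
\end{lemma}

\begin{proof}
All constants in this proof are independent of the codes. By Lemma \ref{broken line} with trivial $s_i$, which we omit from the words, $\ell(g)$ and $\ell(g')$ are $(D,D)$-quasigeodesics. Assume $g \sim g'^\epsilon$. Then $\ell=\ell(g)$ and a translate $\ell'$ of $\ell(g')$ have the same endpoints, so their Hausdorff distance is bounded by a constant $R$.

The sequence $\ell$ is a concatenation of \textit{blocks} $(pz^ko)_{0 \leq k \leq n_i}$ with $z \in \{x,y\}$. Call $p\{z^\pm\}$ the \textit{carrier} of such a block, and call the common point of two consecutive blocks a \textit{corner}. Consecutive blocks have different carriers. The same applies to $\ell'$. Let $T \in \N$ satisfy Lemma \ref{overlap} for $R$ and all pairs of elements from $\{x,y,x',y'\}$.

Let $u$ be a corner of $\ell$ and let $u_-,u_+$ be the points $D(T+D)$ steps before and after $u$. For large $K$ they lie in the two blocks adjacent to $u$. Their distances to $u$ are at least $T$ and are bounded above by a constant. Choose three points of $\ell'$ within $R$ of $u_-,u,u_+$ respectively. Since $\ell'$ is a quasigeodesic, the piece of $\ell'$ spanned by them lies within a constant distance $S$ of $u$. If this piece were contained in one block, then by Lemma \ref{overlap} both blocks at $u$ would have the same carrier as that block, which is impossible. So $u$ lies within $S$ of a corner of $\ell'$. The same holds with $\ell$ and $\ell'$ interchanged.

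For large $K$ the distance between any two corners of the same sequence is large compared with $S$ and the other constants. We therefore obtain a bijection between the corners of $\ell$ and those of $\ell'$ which moves points by at most $S$ and preserves betweenness. It preserves the order if $\epsilon=1$ and reverses it if $\epsilon=-1$. The endpoints of a block with $n$ steps are at distance between $n/D-D$ and $Dn+D$. Hence the numbers of steps in corresponding blocks differ by a factor of at most $2D^2 \leq K$ once $K$ is large.
\end{proof}

The next statement is a version for normal subgroups of a theorem of Bestvina and Fujiwara on subgroups of wreath products \cite{BF}. The case $\hat G_0=\hat G$ follows from \cite[Section 4]{FFW}.

\begin{prop}\label{transfer}
Let $\hat G$ be a countable group with a normal subgroup $H$ and a finite index subgroup $\hat G_0$. Let $\pi \colon \hat G_0 \to A$ be a surjection onto an acylindrically hyperbolic group such that $\pi(H \cap \hat G_0)$ is infinite. Then the restriction map $Q(\hat G) \to Q(H)$ has infinite-dimensional image.
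\end{prop}

\begin{proof}
After passing to finite index subgroups of $\hat G_0$ and $A$ we can assume that $\hat G_0$ is normal. Let $t_1=1,t_2,\dots,t_k$ be coset representatives and set $\pi_j(g)=\pi(t_jgt_j^{-1})$. For $\psi \in Q(A)$ the sum
\[ \psi'=\psi\circ\pi_1+\dots+\psi \circ \pi_k \in Q(\hat G_0) \]
is invariant under conjugation by $\hat G$. Consequently, $gt_j \mapsto \psi'(g)$ for $g \in \hat G_0$ defines a quasimorphism on $\hat G$, whose homogenisation extends $\psi'$. So it suffices to show that the restrictions of the $\psi'$ to $H_0=H \cap \hat G_0$ span an infinite-dimensional space.

Let $A$ act acylindrically and non-elementarily on a hyperbolic Cayley graph $X$. For each $j$ the group $\pi_j(H_0)=\pi(H_0)$ is infinite and normal in $A$, so it acts non-elementarily. Choose a finite symmetric subset of $H_0$ whose image under each $\pi_j$ contains two independent loxodromic elements, and let $(w_n)$ be the simple random walk with these steps. By \cite[Theorem 1.4]{MT} the probability that $\pi_j(w_n)$ is loxodromic tends to $1$ for each $j$. Thus there is $x \in H_0$ such that all $\pi_j(x)$ are loxodromic. A group is not a finite union of subgroups of infinite index. So there is $h \in H_0$ with $\pi_j(h) \notin E(\pi_j(x))$ for all $j$. Put $y=hxh^{-1}$. Then $\pi_j(x)$ and $\pi_j(y)$ are independent for every $j$.

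Let $K \geq 1$ satisfy Lemma \ref{code} for any two of these $k$ pairs, equal or not. Choose integers $N_1>K$ and $N_{r+1}>KN_r^4$ and set
\[ g_r=x^{N_r}y^{N_r^2}x^{N_r^3}y^{N_r^4} \in H_0. \]
By Lemma \ref{code} all $\pi_j(g_r)$ are loxodromic and $\pi_j(g_s) \not\sim \pi(g_r)^{\pm1}$ for $s \neq r$. Moreover, $\pi_j(g_r) \not\sim \pi(g_r)^{-1}$ for all $j$. Indeed, distinct entries of the code of $g_r$ differ by a factor greater than $K$, so such an equivalence would force $i=c-i$ for all $i \in \Z/4$.

Now fix $m$. For each $r \leq m$ apply Lemma \ref{extension} to $g=\pi(g_r)$ and the elements $\pi_j(g_s)$ with $s \leq m$. The resulting $\psi_r$ satisfies $\psi'_r(g_r) \geq 1$ and $\psi'_r(g_s)=0$ for all other $s \leq m$. Hence $\psi'_1,\dots,\psi'_m$ are linearly independent on $H_0$.
\end{proof}

\section{WPD elements in automorphism groups}

The following criterion abstracts the strategy that Genevois used for one-ended hyperbolic groups \cite{Genevois}. One looks for an element whose axis records a generating set.

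\begin{prop}\label{promotion}
Let $L$ be finitely generated and not virtually cyclic, and let $\Inn(L) \leq A \leq \Aut(L)$. Assume that $A$ acts on a hyperbolic graph $X$ and that the induced action of $L$ has a WPD element $h$. Then $A$ is acylindrically hyperbolic.
\end{prop}

\begin{proof}
The centre of $L$ acts trivially, so it is finite. Hence $A$ is not virtually cyclic and it suffices to find a WPD element for $A$.

Since $E(h)$ is a proper subgroup of $L$, there is a generating set $s_1,\dots,s_m$ of $L$ disjoint from $E(h)$. Set
\[ p_i=h^Ns_1h^Ns_2\cdots h^Ns_i \qquad \text{and} \qquad g=p_m. \]
By Lemma \ref{broken line} the sequence $\ell(g)$ is a $(D,D)$-quasigeodesic for all $N \geq D$. So there is $D'$, independent of $N$, such that each piece of $\ell(g)$ lies within $D'$ of any geodesic joining its endpoints.

Thinness of quadrilaterals provides a constant $R_0$, depending only on $X$, with the following property. If an isometry $a$ moves both endpoints of a geodesic segment $\gamma$ by at most $\varepsilon$, then there is $t(a) \in \R$ with $|t(a)| \leq \varepsilon+R_0$ such that
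\[ d\big(a\gamma(s),\gamma(s+t(a))\big) \leq R_0 \]
whenever $\gamma(s)$ is at distance at least $2(\varepsilon+R_0)$ from both endpoints. Put $R=2R_0+2D'+1$. Since $h$ is WPD for $L$, there is $k \geq 1$ such that
\[ U=\{u \in L \mid d(uo,o) \leq 2R,\ d(uh^ko,h^ko) \leq 2R\} \]
is finite. Now fix $N>\max\{k,D\}$. Let $P$ be the finite set of points $po$, where $p$ is a prefix of the word $g^2$. Let $V$ be the set of elements of $A$ moving every point of $P$ by at most $R$.

We claim that $V$ is finite. Let $b \in V$, $q \in \{h,p_1,\dots,p_m\}$ and $v \in \{o,h^ko\}$. Then $v$ and $qv$ lie in $P$. The element $b(q) \in L$ acts on $X$ as $bqb^{-1}$, so
\[ d(b(q)v,qv) \leq d(bqb^{-1}v,bqv)+d(bqv,qv) \leq 2R. \]
Thus $b(q) \in qU$. Since $h,p_1,\dots,p_m$ generate $L$, this leaves finitely many possibilities for the automorphism $b$.

Finally, let $\varepsilon \geq 0$. Let $\gamma$ be a geodesic from $g^{-M}o$ to $g^Mo$, where $M$ is so large that both endpoints are at distance at least $2(\varepsilon+R_0)+D'$ from $P$. Let $W$ be the set of elements of $A$ moving both endpoints by at most $\varepsilon$. If $a,a' \in W$ satisfy $|t(a)-t(a')| \leq 1$, then $d(av,a'v) \leq R$ for all $v \in P$, and so $a' \in aV$. Since $t$ is bounded on $W$, the set $W$ is finite. Hence $\ad_g$ is WPD for $A$.
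\end{proof}

\section{Limit quotients}

Fix a non-principal ultrafilter on $\N$; the words \textit{almost all} refer to it. We consider sequences of homomorphisms $f_n \colon G \to \Gamma_n$ from a finitely generated group in two settings. In the \textit{hyperbolic case} all $\Gamma_n$ are equal to one hyperbolic group $\Gamma$, and $X_n$ is a fixed locally finite Cayley graph of $\Gamma$. In the \textit{free product case} each $\Gamma_n$ is a free product, and $X_n$ is its Bass--Serre tree.

\begin{defi}
Let $\eta \colon G \to L$ be the quotient by the elements that are killed by almost all $f_n$. For $g \in L$ we define $f_n(g)$ using a lift to $G$; two lifts give the same value for almost all $n$. In the free product case let $\cE \subseteq L$ be the set of those $g$ for which almost all $f_n(g)$ fix a vertex. In the hyperbolic case set $\cE=\{1\}$. We call $(L,\cE)$ a \textit{limit quotient} of $G$. It is \textit{non-elementary} if $L$ is not virtually abelian and $\cE \neq L$. We write $\Aut(L,\cE)$ for the group of automorphisms of $L$ preserving $\cE$.
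\end{defi}

\begin{lemma}\label{finite orbit}
Let $f$ be a non-elementary homomorphism from a finitely generated group $G$ to a hyperbolic group, or from a finitely presented group $G$ to a free product. Then $G$ has a non-elementary limit quotient such that the pair $(\ker \eta,\eta^{-1}(\cE))$ has a finite $\Aut(G)$-orbit.
\end{lemma}

\begin{proof}
First, let $f \colon G \to \Gamma$ with $\Gamma$ hyperbolic. We use the decomposition into irreducible components from \cite{BMR}. Call a subset of $\Hom(G,\Gamma)$ \textit{algebraic} if it consists of all homomorphisms killing a given subset of $G$. Call it \textit{irreducible} if in addition it is not a finite union of proper algebraic subsets. Hyperbolic groups are equationally Noetherian, by \cite{Sela} in the torsion-free case and by \cite{RW} in general. This means that algebraic sets satisfy the descending chain condition. Hence $\Hom(G,\Gamma)$ is the union of its finitely many maximal irreducible subsets, and $\Aut(G)$ permutes these.

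Let $Z$ be one that contains $f$ and set $N=\bigcap_{f' \in Z}\ker f'$. Then $N$ has a finite orbit. By irreducibility, for each finite subset of $G \setminus N$ there is $f' \in Z$ killing none of its elements. So $G/N$ is a limit quotient. It is non-elementary since it maps onto $f(G)$, which contains $F_2$.

Second, consider the free product case. Say that $(L,\cE)$ \textit{dominates} $(L',\cE')$ if $\ker\eta \subseteq \ker \eta'$ and $\eta^{-1}(\cE) \subseteq \eta'^{-1}(\cE')$. Jaligot and Sela proved that every limit quotient of a finitely presented group over free products is dominated by a maximal one, and that there are only finitely many maximal ones \cite{JS}. Precomposition with automorphisms preserves domination, so $\Aut(G)$ permutes the maximal limit quotients. Choose one that dominates the limit quotient of the constant sequence $f$. It is non-elementary since $f(G)$ contains $F_2$ as well as a loxodromic element.
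\end{proof}

For the rest of this section let $(L,\cE)$ be a non-elementary limit quotient. Let $\cO_n$ be the set of pairs $\{z^\pm\}$ for loxodromic $z \in \Gamma_n$. In the free product case we add the vertices of $X_n$ to $\cO_n$. There is a constant $C$, independent of $n$, with the following properties.
\begin{itemize}
\item The common stabiliser of two distinct elements of $\cO_n$ has order at most $C$.
\item The stabiliser of a pair has a normal subgroup of index at most $C$ generated by a loxodromic element.
\end{itemize}
For free products one can take $C=2$. In the hyperbolic case these properties hold because finite subgroups of $\Gamma$ have bounded order.

\begin{defi}
The group $L$ acts on the ultraproduct $\cO$ of the sets $\cO_n$. Let $\cM$ be the family of infinite stabilisers of points of $\cO$. Let $\cH \subseteq \cM$ consist of the infinite stabilisers of sequences of vertices. Let $\cA$ be the family of subgroups of $L$ that are finite or contained in a member of $\cM$.
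\end{defi}

\begin{lemma}\label{elementary}
These families have the following properties.
\begin{enumerate}
\item Distinct members of $\cM$ have at most $C$ elements in common. Every infinite $B \in \cA$ lies in a unique member $M(B)$, and $M(B)$ contains the commensurator of $B$.
\item The members of $\cM \setminus \cH$ are virtually abelian, and $L \notin \cA$.
\item The families $\cM$ and $\cH$ depend only on the pair $(L,\cE)$. In particular, $\Aut(L,\cE)$ preserves them.
\item Every virtually finite-by-abelian subgroup of $L$ belongs to $\cA$.
\end{enumerate}
\end{lemma}

\begin{proof}
At most $C$ elements of $L$ fix two given distinct points of $\cO$. So an infinite subgroup fixes at most one point, and its commensurator fixes that point as well. This proves the first part.

Let $M \in \cM \setminus \cH$ be the stabiliser of a sequence of pairs, and let $Z_n$ be the corresponding normal cyclic subgroups. The elements $g \in M$ with $f_n(g) \in Z_n$ for almost all $n$ form an abelian subgroup $M_0$ of index at most $C$. Members of $\cH$ are contained in $\cE$. Since $(L,\cE)$ is non-elementary, the second part follows.

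Every non-trivial $g \in M_0$ has infinite order, lies outside $\cE$ and generates a normal subgroup of $M$. On the other hand, every element of infinite order in $L$ fixes a point of $\cO$. In the hyperbolic case this uses the bound on torsion in $\Gamma$. Together with the first part this shows that $\cM \setminus \cH$ consists exactly of the commensurators of the subgroups $\langle g \rangle$, where $g \notin \cE$ has infinite order. In a free product, two non-trivial elements fixing different vertices have a loxodromic product. So $\cH$ consists exactly of the infinite subgroups that are maximal among the subgroups contained in $\cE$. This proves the third part.

For the last part it suffices, by the first part, to consider a subgroup $B$ with finite commutator subgroup. If $g \in B$ has infinite order, then $B$ commensurates $\langle g\rangle$ and so $B \leq M(\langle g \rangle)$. Otherwise $B$ is locally finite. In the hyperbolic case $B$ is then finite, since finite subgroups of $L$ embed in $\Gamma$. In the free product case $B \subseteq \cE$, so $B$ is finite or lies in a member of $\cH$.
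\end{proof}

An \textit{$(\cA,\cH)$-tree} is a simplicial tree with a minimal action of $L$ without inversions, such that edge stabilisers belong to $\cA$ and every member of $\cH$ fixes a vertex. We say that $L$ \textit{splits} if there is an $(\cA,\cH)$-tree that is not a point. Fix a finite generating set $S$ of $G$ and put
\[ \lambda_n=\min_{v} \max_{s \in S} d(v,f_n(s)v), \]
where $v$ runs through the vertices of $X_n$. Let $o_n$ realise the minimum. The sequence $(f_n)$ is \textit{divergent} if $\lambda_n$ tends to infinity along the ultrafilter. The next lemma is a standard application of the Rips machine.

\begin{lemma}\label{Rips}
If $L$ is one-ended and $(f_n)$ is divergent, then $L$ is hyperbolic or $L$ splits.
\end{lemma}

\begin{proof}
The actions on the $X_n$ are uniformly acylindrical. So by \cite[Theorem 4.4 and Lemma 4.7]{GrH} the group $L$ acts without a global fixed point on the minimal subtree $T$ of the ultralimit of the spaces $(X_n,o_n)$ rescaled by $1/\lambda_n$. Stabilisers of tripods and of unstable arcs are finite of bounded order. A subgroup that fixes an arc or both ends of a line is finite-by-abelian. In particular, $T$ is not a line.

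Every $H \in \cH$ fixes a point of $T$. Indeed, let $H$ be the stabiliser of a sequence of vertices $(v_n)$ and let $1 \neq g \in H$. Since edge stabilisers are trivial, $v_n$ is the midpoint of $[v,f_n(g)v]$ for every $v \in X_n$ and almost all $n$. So $(v_n)$ defines a point of $T$, and $H$ fixes it.

Since $L$ is one-ended, \cite[Theorem 5.1]{Guirardel} decomposes $T$ as a graph of actions in which each vertex tree is simplicial, a line, or dual to an arational measured foliation on a compact 2-orbifold. We cut the simplicial ones into edges. If a vertex tree of the third kind is not a line, then it contains a tripod, so its stabiliser maps to the orbifold group with finite kernel.

If $T$ is a single vertex tree, then $L$ maps with finite kernel onto a 2-orbifold group that is not virtually abelian, so $L$ is hyperbolic. Otherwise $L$ acts minimally and non-trivially on the simplicial tree recording how the vertex trees meet. Point stabilisers of $T$ fix vertices of this tree. Each of its edge stabilisers preserves a vertex tree and fixes a point of it. So it fixes an arc of $T$, preserves a line of $T$, or is virtually cyclic. It belongs to $\cA$ by Lemma \ref{elementary}, and therefore $L$ splits.
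\end{proof}

\begin{lemma}\label{JSJ}
Assume that $L$ is one-ended, is not hyperbolic and splits. Then $\Aut(L,\cE)$ acts on a simplicial tree such that the induced action of $L$ has a WPD element.
\end{lemma}

\begin{proof}
Call infinite groups $B,B' \in \cA$ equivalent if $M(B)=M(B')$. We first check that this relation is admissible in the sense of Guirardel and Levitt \cite[Section 7]{GL}. It is invariant under conjugation, and nested groups are equivalent. Let $B,B' \leq M \in \cM$ be infinite groups fixing vertices $v,v'$ of an $(\cA,\cH)$-tree. We have to show that the stabiliser of each edge of $[v,v']$ is equivalent to $B$. There is a vertex $w$ fixed by finite index subgroups of both $B$ and $B'$. This is clear if $M \in \cH$. Otherwise it holds because $M$ is virtually abelian and two commuting elliptic subgroups have a common fixed vertex. So each edge of $[v,v'] \subseteq [v,w]\cup[w,v']$ is fixed by an infinite subgroup of $M$, as required.

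By Lemma \ref{elementary} the family $\cA$ contains all virtually cyclic subgroups, and inequivalent groups meet in at most $C$ elements. The stabiliser of the class of $B$ is $M(B)$. It belongs to $\cA$, and it is virtually abelian or fixes a vertex in every $(\cA,\cH)$-tree. Under these hypotheses \cite[Corollary 9.1]{GL} states that the one-ended group $L$ has a JSJ tree $T$ over $\cA$ relative to $\cH$, and that its flexible vertex groups outside $\cA$ are extensions of hyperbolic 2-orbifold groups with finite kernel. If $T$ were a point, then $L$ would be flexible because it splits, and so $L$ would be hyperbolic. Hence $T$ is not a point.

A \textit{cylinder} of $T$ is the subtree formed by all edges whose stabilisers lie in a given $M \in \cM$, provided there is such an edge. Its stabiliser is $M$. The tree of cylinders $T_c$ is the bipartite tree joining each cylinder to those of its vertices that lie in at least two cylinders. It is minimal and depends only on the deformation space of $T$ \cite{GLcyl}. It is not a point because $L \notin \cM$. A segment of length three in $T_c$ contains two distinct cylinders, so it is fixed by at most $C$ elements. Therefore $L$ has loxodromic elements on $T_c$, and all of them are WPD \cite[Corollary 4.3]{MO}.

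By Lemma \ref{elementary} every $\alpha \in \Aut(L,\cE)$ preserves $\cA$, $\cH$ and the equivalence relation. So it preserves the JSJ deformation space, and there is an $\alpha$-equivariant automorphism of $T_c$. This automorphism is unique since the action of $L$ is minimal and non-elementary. We obtain an action of $\Aut(L,\cE)$ on $T_c$ in which $\ad_g$ acts as $g$.
\end{proof}

\begin{prop}\label{Aut limit}
For every non-elementary limit quotient $(L,\cE)$ the group $\Aut(L,\cE)$ has an acylindrically hyperbolic subgroup of finite index that contains $\Inn(L)$.
\end{prop}

\begin{proof}
Since $L$ is not virtually abelian, $\Inn(L)$ is infinite and $L$ has one or infinitely many ends. The group $\Aut(L)$ is acylindrically hyperbolic if $L$ has infinitely many ends \cite{GH} or if $L$ is one-ended and hyperbolic \cite{Genevois}. The same then holds for its subgroup $\Aut(L,\cE)$, which contains $\Inn(L)$. So assume that $L$ is one-ended and not hyperbolic. If $L$ splits, the claim follows from Lemma \ref{JSJ} and Proposition \ref{promotion}.

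Assume from now on that $L$ does not split. By Lemma \ref{Rips} the sequence $(f_n)$ is not divergent. In the free product case $L$ would then act on the unscaled ultralimit of the $(X_n,o_n)$. This is a simplicial tree with trivial edge stabilisers on which the elements outside $\cE$ are loxodromic. That is impossible for a one-ended group.

So we are in the hyperbolic case. Only finitely many conjugacy classes of homomorphisms to $\Gamma$ satisfy a given bound on $\lambda_n$. Hence almost all $f_n$ are conjugate, and we can view $L$ as a subgroup of $\Gamma$. There are only finitely many conjugacy classes of embeddings $L \to \Gamma$. Otherwise there would be a divergent sequence of embeddings. Its limit quotient is again $L$, with the same family $\cA$ by Lemma \ref{elementary}, and this contradicts Lemma \ref{Rips}.

The group $\Aut(L)$ permutes these classes by precomposition. The stabiliser of the class of the inclusion has finite index and contains $\Inn(L)$. It is the quotient of the normaliser of $L$ in $\Gamma$ by the centraliser of $L$. The normaliser is a non-elementary subgroup of $\Gamma$ and the centraliser is finite. So this quotient is acylindrically hyperbolic.
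\end{proof}

\section{Applications of limit quotients}

\begin{proof}[Proof of Theorem \ref{T2}]
Since $G$ is finitely generated, the subgroup in (a) or (b) contains a subgroup $G_0$ that is characteristic and of finite index in $G$. The given homomorphism remains non-elementary on $G_0$, and $G_0$ is finitely presented in case (b). Let $\eta \colon G_0 \to L$ be the limit quotient from Lemma \ref{finite orbit}. The stabiliser of $(\ker\eta,\eta^{-1}(\cE))$ in $\Aut(G)$ has finite index and admits a natural homomorphism $\pi$ to $\Aut(L,\cE)$. Let $\hat G_0$ be the preimage of the subgroup given by Proposition \ref{Aut limit}. Then $\hat G_0$ has finite index in $\Aut(G)$. It contains the conjugations by elements of $G_0$, and these map onto the infinite normal subgroup $\Inn(L)$. So $\pi(\hat G_0)$ is acylindrically hyperbolic and $\pi(\hat G_0 \cap \Inn(G))$ is infinite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
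The group $\Aut(G)$ is countable. By Theorem \ref{T2} and Proposition \ref{transfer} the restriction map $Q(\Aut(G)) \to Q(\Inn(G))$ has infinite-dimensional image. Pulling back along the surjection $G \to \Inn(G)$ is injective and sends this image to Aut-invariant quasimorphisms.
\end{proof}

\begin{proof}[Proof of Corollary \ref{MainCor}]
Choose $\hat\psi \in Q(\Aut(G))$ whose pullback $\psi$ to $G$ is non-zero. Let $S$ be a finite symmetric generating set. If $g$ is a product of $k$ automorphic images of elements of $S$, then
\[ |\psi(g)| \leq k\big(\max_{s \in S}|\psi(s)|+D(\psi)\big). \]
So the norm of $g^n$ grows linearly whenever $\psi(g) \neq 0$, as in \cite[Lemma 2.7]{Karlhofer}.

The use of quasimorphisms for the second part follows \cite[Section 8]{FFIMSW}. For $\alpha \in \Aut(G)$ the twisted conjugacy class of $g$ consists of the elements $hg\alpha(h)^{-1}$ with $h \in G$. We have
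\[ \ad_{hg\alpha(h)^{-1}}\alpha=\ad_h(\ad_g\alpha)\ad_h^{-1}, \]
so the function $g \mapsto \hat\psi(\ad_g\alpha)$ is constant on these classes. It lies at bounded distance from $\psi$ and therefore takes infinitely many values.

Finally, let $G$ be normal in $\hat G$. The image of the conjugation map $\hat G \to \Aut(G)$ contains $\Inn(G)$. So the preimage of the subgroup $\hat G_0$ from Theorem \ref{T2} has finite index, and its image in $\pi(\hat G_0)$ contains an infinite normal subgroup. This image is acylindrically hyperbolic and hence SQ-universal \cite[Theorem 8.1]{DGO}. SQ-universality passes to preimages under surjections and to finite index overgroups \cite{Neumann}. The quasimorphisms of Theorem \ref{T1} extend to $\hat G$, and $\Hom(G,\R)$ has finite dimension. Thus the subspace $Q(\hat G)/\Hom(\hat G,\R)$ of $H^2_b(\hat G;\R)$ has infinite dimension.
\end{proof}

\begin{cor}\label{classes}
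Let $G$ be a finitely generated group which is the fundamental group of a closed 3-manifold or virtually embeds in a Coxeter group or a right-angled Artin group. Then the space of homogeneous Aut-invariant quasimorphisms on $G$ is infinite-dimensional if and only if $G$ is not virtually solvable.
\end{cor}

\begin{proof}
On a virtually solvable group all homogeneous quasimorphisms are homomorphisms. Otherwise $G$ is large, by \cite{Agol, AFW}, \cite{NV} and \cite{AM} respectively, and Theorem \ref{T1} applies.
\end{proof}

\begin{example}
A group with a finite presentation having at least two more generators than relators is large \cite{BP}. So Theorem \ref{T1} and Corollary \ref{MainCor} hold for it, whatever the relators are.
\end{example}

\begin{example}
Every ascending HNN extension of a non-abelian free group of finite rank satisfies (a) by a recent theorem of Nyberg-Brodda \cite[Theorem A]{NB}.
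\end{example}

\begin{example}
Condition (a) does not imply largeness, as is shown by infinite hyperbolic groups with property (T). Condition (b) does not imply (a). For instance, let $A$ and $B$ be finitely presented infinite simple groups and let $G$ be any finitely presented extension $1 \to N \to G \to A \ast B \to 1$. Then (b) holds, although for $N=1$ the group $G$ has no proper finite index subgroup and no non-trivial homomorphism to a hyperbolic group.
\end{example}

\section{Aut-invariant stable commutator length}

The following invariant goes back to Kawasaki and Kimura \cite{KK}. We use the formulation from \cite{FFW}, which agrees with the one in \cite{Karlhofer} when the centre is trivial.

\begin{defi}
For $g \in [G,G]$ let $\cl_{\Aut}(g)$ be the least number of factors in an expression of $g$ as a product of elements $\alpha(h)h^{-1}$ with $\alpha \in \Aut(G)$ and $h \in G$. Set $\scl_{\Aut}(g)=\lim_n \cl_{\Aut}(g^n)/n$.
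\end{defi}

\begin{cor}\label{scl}
If $G$ satisfies (a) or (b), then $\scl_{\Aut}(g)>0$ for some $g \in [G,G]$.
\end{cor}

\begin{proof}
By Theorem \ref{T1} there is an Aut-invariant $\psi \in Q(G)$ that is not a homomorphism. It is non-zero on some commutator $g$ \cite[Lemma 2.24]{Calegari}. Since $|\psi(\alpha(h)h^{-1})| \leq D(\psi)$ for all $\alpha$ and $h$, we obtain $|\psi(g)| \leq 2D(\psi)\scl_{\Aut}(g)$.
\end{proof}

By Bavard duality for invariant quasimorphisms \cite{KKMM}, $\scl_{\Aut}$ vanishes identically on the group of Theorem \ref{T3}, which we now construct. It has a family of free product quotients indexed by a Cantor set. An invariant quasimorphism will give an invariant measure on this set by the next lemma.

\begin{lemma}\label{additive}
Let $\psi \in Q(G_1 \times G_2)$. Then $D(\psi)=D(\psi|_{G_1})+D(\psi|_{G_2})$.
\end{lemma}

\begin{proof}
Write $\partial(g,h)=\psi(g)+\psi(h)-\psi(gh)$. Additivity on commuting elements gives $\partial(g_1g_2,h_1h_2)=\partial(g_1,h_1)+\partial(g_2,h_2)$ for $g_i,h_i \in G_i$. Since $\partial(h^{-1},g^{-1})=-\partial(g,h)$, the defect on any subgroup is the supremum of $\partial$ on that subgroup.
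\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $F$ be the free group on $a,b$ and let $Y$ be its boundary. For $s \in \{a^{\pm1},b^{\pm1}\}$ let $Y_s \subseteq Y$ be the set of infinite reduced words beginning with $s$, and let $e_s$ be its indicator function. The $F$-translates of the $e_s$ generate the ring $\Lambda$ of locally constant functions $Y \to \Z$.

Let $W$ be the free $\Lambda$-module with basis $F \times \N$. For $v \in F$ and $s$ as above define endomorphisms of $W$ by
\[ \lambda_v(u,n)=(vu,n), \qquad d_s(u,n)=(u \cdot e_s)\,(u,n). \]
Let $\sigma$ be the endomorphism induced by a bijection $F \times \N \to \{1\} \times \N$. Let $\tau$ be given by the inverse bijection on $\{1\}\times \N$ and by zero on the other basis elements. Let $R \subseteq \End_\Lambda(W)$ be the ring generated by $\sigma$, $\tau$ and the finitely many $\lambda_s$ and $d_s$. The element $\tau\lambda_v^{-1}d_s\lambda_v\sigma$ is multiplication by the scalar $v \cdot e_s$. So $R$ contains $\Lambda$ as a central subring. An element $v \in F$ acts on $\End_\Lambda(W)$ through the matrix entries. It fixes $\sigma$, $\tau$ and the $\lambda_s$, and it sends $d_s$ to $\lambda_v^{-1}d_s\lambda_v$. Hence $F$ acts on $R$.

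Evaluating matrix entries at $y \in Y$ maps $R$ onto a ring $R_y$ that contains $\Z$. The group $F$ permutes the kernels of these maps. Let $P=\EL_3(R)$ and $P_y=\EL_3(R_y)$ be the groups generated by the elementary $3 \times 3$ matrices. Then $P$ is finitely generated and perfect, and each $P_y$ is an infinite quotient of $P$. Let $G$ be the image of the natural map
\[ P \ast P \to \prod_{y \in Y} P_y \ast P_y. \]
It is finitely generated and perfect, and it maps onto each $P_y \ast P_y$. The action of $F$ on both free factors of $P \ast P$ preserves the kernel, so $F$ acts on $G$ by automorphisms.

For a clopen set $U \subseteq Y$ let $G_U \leq G$ be generated by the images of those elementary matrices in the two copies of $P$ whose off-diagonal entry lies in $1_UR$. Elements of $G_U$ have trivial coordinates outside $U$. It follows that $G_{U \cup U'}=G_U \times G_{U'}$ for disjoint $U,U'$. Moreover, $G_Y=G$ and $v(G_U)=G_{vU}$ for $v \in F$.

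Now let $\psi \in Q(G)$ be Aut-invariant and put $\mu(U)=D(\psi|_{G_U})$. By Lemma \ref{additive} this is a finite, finitely additive, $F$-invariant measure on the clopen subsets of $Y$. The decompositions $Y=Y_a \sqcup aY_{a^{-1}}=Y_b \sqcup bY_{b^{-1}}$ give
\[ 2\mu(Y)=\mu(Y_a)+\mu(Y_{a^{-1}})+\mu(Y_b)+\mu(Y_{b^{-1}})=\mu(Y). \]
So $D(\psi)=\mu(Y)=0$ and $\psi$ is a homomorphism. Since $G$ is perfect, $\psi$ vanishes.
\end{proof}

\end{document}
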